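\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tot}{Tot}

\title{Inequalities {\itshape \`a la} Fr\"olicher from a three-term exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella and Tomassini which bounds the Bott-Chern and Aeppli numbers of a double complex from below, and identifies the case of equality with the $\del\delbar$-Lemma. The proof applies one three-term exact sequence to the sum and the difference of the two differentials, and then compares bi-degrees. It uses no spectral sequence and no decomposition of the double complex, and it applies to unbounded double complexes as well.
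\end{abstract}

\maketitle

\section*{Introduction}

On a compact complex manifold, the \emph{Bott-Chern cohomology}, \cite{bott-chern}, and the \emph{Aeppli cohomology}, \cite{aeppli}, both reduce to the de Rham cohomology when the \emph{$\del\delbar$-Lemma} holds, \cite{dgms}. D. Angella and A. Tomassini discovered a numerical converse, \cite{at13}: the dimensions of these spaces always satisfy $h^k_{BC}+h^k_A\geq 2b_k$, and equality for all $k$ forces the $\del\delbar$-Lemma. In \cite{at15}, they extended this result to vector spaces with two anti-commuting differentials $\delta_1$ and $\delta_2$, and applied it to symplectic and generalized complex manifolds.

The proof in \cite{at15} first compares the Bott-Chern and Aeppli cohomologies with the cohomologies of $\delta_1$ and $\delta_2$, through four five-term exact sequences of J. Varouchas, \cite{varouchas}. It then reaches the total cohomology through the Fr\"olicher spectral sequence, \cite{frolicher}. The equality case takes two further comparison lemmas, a second dimension count, and the equivalences in \cite[Lemma 5.15]{dgms}. T.-W. Chen, C.-I. Ho, and J.-H. Teh organize the first comparison by means of two lattices of sub-spaces, \cite[\S3]{chen-ho-teh}. A different proof, outlined by Angella in \cite{angella} and completed by J. Stelzig in \cite{stelzig}, rests on the structure theorem decomposing a bounded double complex into squares and zigzags, \cite{khovanov-qi, stelzig}.

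\medskip

In this note, we prove the main results of \cite{at15}, namely its Theorems 1 and 2, directly from the definitions. We obtain them under weaker hypotheses, as follows; the notation is fixed in \S\ref{sec:prelim}.

\smallskip
\noindent{\bfseries Theorem 1 (see Theorem \ref{thm:ineq} and Theorem \ref{thm:ineq-double}).\ }
{\itshape Let $V^\bullet$ be a $\Z$-graded vector space with two anti-commuting differentials $\delta_1$ and $\delta_2$, of any degrees. For every $k\in\Z$,
$$ h^k_{BC}+h^k_A \;\geq\; h^k_{\delta_1}+h^k_{\delta_2} \;. $$
For every double complex, bounded or not, and for every $k\in\Z$,
$$ h^k_{BC}+h^k_A \;\geq\; 2\,h^k_{\delta_1\pm\delta_2} \;. $$}

\noindent{\bfseries Theorem 2 (see Theorem \ref{thm:equality} and Lemma \ref{lemma:finite}).\ }
{\itshape Let $B^{\bullet,\bullet}$ be a double complex with $b_k:=h^k_{\delta_1+\delta_2}$ finite for every $k$; this is the case if $B^{\bullet,\bullet}$ is bounded and has finite-dimensional Dolbeault cohomologies. Then the $\delta_1\delta_2$-Lemma holds if and only if $h^k_{BC}+h^k_A=2b_k$ for every $k\in\Z$.}
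\smallskip

The first inequality follows from the exactness of
$$ H_{BC}\longrightarrow H_{\delta_1}\oplus H_{\delta_2}\longrightarrow H_A \;. $$
Replacing $(\delta_1,\delta_2)$ by $(\delta_1+\delta_2,\,\delta_1-\delta_2)$ does not change the outer terms, and it turns the middle term into two copies of the total cohomology. So the second inequality is a special case of the first. Equality means that the left map is injective and the right map is surjective, and these two properties give the $\delta_1\delta_2$-Lemma by one comparison of bi-degrees. The classical Fr\"olicher inequality serves only to check that the hypotheses of \cite{at15} make $b_k$ finite, and we include its short proof.

\medskip

The closest earlier argument is due to Stelzig and S.~O. Wilson, \cite[\S2.1]{stelzig-wilson}. They construct a long exact sequence containing
$$ H^k(\ker\de^c)\longrightarrow H^k_{\de}\oplus H^k_{\de^c}\longrightarrow H^k(B/\imm\de^c) \;. $$
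Its first term is a quotient of $H^k_{BC}$ and its last term is a sub-space of $H^k_A$, so it implies the exactness of our sequence for the pair $(\de,\de^c)$. The numerical equality attached to their sequence characterizes a weaker property than the $\del\delbar$-Lemma, the $\de\de^c+3$-condition. The dimension formula \eqref{eq:count} below is that of \cite{at13, at15}, and its two error terms are spaces introduced by Varouchas. The change of differentials is the usual passage from $(\del,\delbar)$ to $(\de,\de^c)$, as in \cite{dgms}. Our contribution is to apply the formula after this change, and to settle the equality case by Proposition \ref{prop:key}, which we have not found in the literature.

Sections \ref{sec:prelim}--\ref{sec:equality} rely on no outside result. In \S\ref{sec:appl}, we recover the geometric applications of \cite{at15}.

\section{Preliminaries and notation}\label{sec:prelim}

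Vector spaces are over a field $\K$ of characteristic different from $2$, for instance $\R$ or $\C$. Dimensions are allowed to be infinite.

\subsection{Cohomologies}

Let $V^\bullet$ be a $\Z$-graded vector space. By a \emph{pair of anti-commuting differentials} we mean homogeneous endomorphisms $\delta_1$ and $\delta_2$ of $V^\bullet$, of any degrees, with $\delta_1^2=\delta_2^2=\delta_1\delta_2+\delta_2\delta_1=0$. Such a pair defines the graded vector spaces
$$ H^\bullet_{\delta_i}:=\frac{\ker\delta_i}{\imm\delta_i}\;,\qquad H^\bullet_{BC}:=\frac{\ker\delta_1\cap\ker\delta_2}{\imm\delta_1\delta_2}\;,\qquad H^\bullet_A:=\frac{\ker\delta_1\delta_2}{\imm\delta_1+\imm\delta_2}\;. $$
We write $h^k_\sharp:=\dim H^k_\sharp$.

\begin{defi}[\cite{dgms}]
The \emph{$\delta_1\delta_2$-Lemma} is the equality
$$ \ker\delta_1\cap\ker\delta_2\cap(\imm\delta_1+\imm\delta_2)\;=\;\imm\delta_1\delta_2\;. $$
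\end{defi}

The inclusion $\supseteq$ always holds.

\subsection{Double complexes}

A \emph{double complex} is a $\Z^2$-graded vector space $B^{\bullet,\bullet}$ with anti-commuting differentials $\delta_1$ and $\delta_2$ of bi-degrees $(1,0)$ and $(0,1)$. We call it \emph{bounded} if, for each $k$, only finitely many of the spaces $B^{p,k-p}$ are non-zero. The definitions above apply to $\Tot^kB:=\bigoplus_{p+q=k}B^{p,q}$, and each of the four cohomologies splits as $H^k_\sharp=\bigoplus_{p+q=k}H^{p,q}_\sharp$. On $\Tot^\bullet B$ we also have the differentials of degree $1$
$$ \de_+:=\delta_1+\delta_2\qquad\text{and}\qquad \de_-:=\delta_1-\delta_2\;, $$
and we set $b_k:=h^k_{\de_+}$.

\section{The inequalities {\itshape \`a la} Fr\"olicher}\label{sec:ineq}

\begin{thm}\label{thm:ineq}
Let $V^\bullet$ be a $\Z$-graded vector space with a pair of anti-commuting differentials $\delta_1$ and $\delta_2$. For every $k\in\Z$,
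\begin{equation}\label{eq:count}
h^k_{BC}+h^k_A\;=\;h^k_{\delta_1}+h^k_{\delta_2}+\dim\left(\frac{\imm\delta_1\cap\imm\delta_2}{\imm\delta_1\delta_2}\right)^{k}+\dim\left(\frac{\ker\delta_1\delta_2}{\ker\delta_1+\ker\delta_2}\right)^{k}\;,
\end{equation}
where $(\,\cdot\,)^k$ denotes the part of degree $k$. In particular, $h^k_{BC}+h^k_A\geq h^k_{\delta_1}+h^k_{\delta_2}$.
\end{thm}

\begin{proof}
Consider the maps
$$ H^k_{BC}\xrightarrow{\ f\ }H^k_{\delta_1}\oplus H^k_{\delta_2}\xrightarrow{\ g\ }H^k_A\;,\qquad f[x]:=([x],[x])\;,\qquad g([u],[v]):=[u-v]\;. $$
Clearly $gf=0$. If $g([u],[v])=0$, then $u-v=\delta_1y+\delta_2z$, with both summands of degree $k$. The element
$$ x\;:=\;u-\delta_1y\;=\;v+\delta_2z $$
is killed by $\delta_1$ and by $\delta_2$, and $f[x]=([u],[v])$. So the sequence is exact, and $h^k_{\delta_1}+h^k_{\delta_2}=\rk f+\rk g$. On the other hand, $h^k_{BC}=\rk f+\dim\ker f$ and $h^k_A=\rk g+\dim\coker g$. By the definitions of $f$ and $g$, the two quotients in \eqref{eq:count} are $\ker f$ and $\coker g$.
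\end{proof}

\begin{thm}\label{thm:ineq-double}
Let $B^{\bullet,\bullet}$ be a double complex. For every $k\in\Z$, one has $h^k_{\de_-}=h^k_{\de_+}=b_k$ and
\begin{equation}\label{eq:count-double}
h^k_{BC}+h^k_A\;=\;2b_k+\dim\left(\frac{\imm\de_+\cap\imm\de_-}{\imm\delta_1\delta_2}\right)^{k}+\dim\left(\frac{\ker\delta_1\delta_2}{\ker\de_++\ker\de_-}\right)^{k}\;.
\end{equation}
In particular, $h^k_{BC}+h^k_A\geq2b_k$.
\end{thm}

\begin{proof}
The involution $\sigma$ acting as $(-1)^q$ on $B^{p,q}$ satisfies $\sigma\de_+=\de_-\sigma$, whence $h^k_{\de_-}=h^k_{\de_+}$. Since $2$ is invertible, $\de_+$ and $\de_-$ span the same space of operators as $\delta_1$ and $\delta_2$. Therefore
\begin{equation}\label{eq:same}
\ker\de_+\cap\ker\de_-=\ker\delta_1\cap\ker\delta_2\;,\qquad \imm\de_++\imm\de_-=\imm\delta_1+\imm\delta_2\;.
\end{equation}
Moreover, $\de_-\de_+=-\de_+\de_-=2\,\delta_1\delta_2$. So $(\de_+,\de_-)$ is a pair of anti-commuting differentials with the same $H^\bullet_{BC}$ and $H^\bullet_A$ as $(\delta_1,\delta_2)$, and \eqref{eq:count-double} is \eqref{eq:count} for this pair.
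\end{proof}

\section{The equality case and the $\delta_1\delta_2$-Lemma}\label{sec:equality}

We now show that the error terms in \eqref{eq:count-double} vanish exactly when the $\delta_1\delta_2$-Lemma holds.

\begin{prop}\label{prop:key}
For a double complex $B^{\bullet,\bullet}$, the following conditions are equivalent:
\begin{enumerate}
\item\label{item:lemma} the $\delta_1\delta_2$-Lemma holds;
\item\label{item:pm} $\imm\de_+\cap\imm\de_-=\imm\delta_1\delta_2$ and $\ker\de_++\ker\de_-=\ker\delta_1\delta_2$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bfseries\itshape [\eqref{item:lemma} $\Rightarrow$ \eqref{item:pm}].}
This is the standard argument of \cite[Lemma 5.15]{dgms}. By \eqref{eq:same}, the hypothesis reads
$$ \ker\de_+\cap\ker\de_-\cap(\imm\de_++\imm\de_-)\;=\;\imm\de_+\de_-\;. $$
The left-hand side contains $\imm\de_+\cap\imm\de_-$, which gives the first equality. If $\delta_1\delta_2a=0$, then it also contains $\de_+a$. Hence $\de_+a=\de_+\de_-y$ for some $y$, and $a=(a-\de_-y)+\de_-y\in\ker\de_++\ker\de_-$.

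\smallskip
{\bfseries\itshape [\eqref{item:pm} $\Rightarrow$ \eqref{item:lemma}].}
Let $x=\delta_1y+\delta_2z$ be killed by $\delta_1$ and $\delta_2$. Then $y$ and $z$ lie in $\ker\delta_1\delta_2$, and so do their bi-homogeneous components. It thus suffices to prove that $\delta_1a$ and $\delta_2a$ lie in $\imm\delta_1\delta_2$ whenever $a\in B^{p,q}\cap\ker\delta_1\delta_2$.

Write $2a=u+v$ with $\de_+u=0$ and $\de_-v=0$. Applying $\frac12\de_-$, and using $\delta_1u=-\delta_2u$, we get
$$ \delta_1a-\delta_2a\;=\;\delta_1u\;=\;-\delta_2u\;. $$
Let $w$ be the component of $u$ in $B^{p+1,q-1}$. In bi-degree $(p+2,q-1)$, these equalities give $\delta_1w=0$. In bi-degree $(p+1,q)$, they give $\delta_1a=-\delta_2w$. Hence
$$ \delta_1a\;=\;-\de_+w\;=\;\de_-w\;\in\;\imm\de_+\cap\imm\de_-\;=\;\imm\delta_1\delta_2\;. $$
In the same way, the component $w'$ of $u$ in $B^{p-1,q+1}$ satisfies $\delta_2w'=0$ and $\delta_2a=-\delta_1w'$, so that $\delta_2a=-\de_+w'=-\de_-w'\in\imm\delta_1\delta_2$.
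\end{proof}

\begin{thm}\label{thm:equality}
Let $B^{\bullet,\bullet}$ be a double complex with $b_k<+\infty$ for every $k$. The $\delta_1\delta_2$-Lemma holds if and only if $h^k_{BC}+h^k_A=2b_k$ for every $k\in\Z$.
\end{thm}

\begin{proof}
As $b_k$ is finite, equality holds in degree $k$ if and only if both error terms in \eqref{eq:count-double} vanish. Their vanishing for every $k$ is condition \eqref{item:pm} of Proposition \ref{prop:key}.
\end{proof}

It remains to check that the hypotheses of \cite[Theorem 2]{at15} imply those of Theorem \ref{thm:equality}.

\begin{lemma}[\cite{frolicher}]\label{lemma:finite}
For a bounded double complex, $b_k\leq h^k_{\delta_2}$. In particular, $b_k$ is finite if all the spaces $H^{p,q}_{\delta_2}$ are finite-dimensional.
\end{lemma}

\begin{proof}
Let $Z_p:=\ker\de_+\cap\bigoplus_{r\geq p}B^{r,k-r}$, and let $F_p$ be its image in $H^k_{\de_+}$. Taking the class of the component $x^{p,k-p}$ of $x\in Z_p$ defines a map $Z_p\to H^{p,k-p}_{\delta_2}$. If $x$ is in the kernel, then $x^{p,k-p}=\delta_2y$ with $y\in B^{p,k-p-1}$, and $x-\de_+y\in Z_{p+1}$. Hence $\dim F_p/F_{p+1}\leq\dim H^{p,k-p}_{\delta_2}$. By boundedness, $F_p=H^k_{\de_+}$ for $p\ll0$ and $F_p=0$ for $p\gg0$, so we conclude by summing over $p$.
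\end{proof}

\begin{rem}
Proposition \ref{prop:key} is false with $(\delta_1,\delta_2)$ in place of $(\de_+,\de_-)$. Take $B^{0,0}=B^{1,0}=\K$ and all other terms zero, with $\delta_1\colon B^{0,0}\to B^{1,0}$ the identity and $\delta_2=0$. The error terms in \eqref{eq:count} vanish, but the $\delta_1\delta_2$-Lemma fails. This is why the earlier proofs based on \eqref{eq:count} need further steps, and why it pays to change the pair of differentials first.
\end{rem}

\section{Applications}\label{sec:appl}

We briefly deduce the geometric statements of \cite{at15}. For the last two, let $V^\bullet$ have finitely many non-zero terms, and let $\delta_1$ and $\delta_2$ have degrees $1$ and $-1$. As in \cite{brylinski, at15}, consider the \emph{canonical double complex} $B^{p,q}:=V^{p-q}$. It is bounded, it satisfies the $\delta_1\delta_2$-Lemma exactly when $V^\bullet$ does, and
\begin{equation}\label{eq:canonical}
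\Tot^kB\;=\;\bigoplus_{j\equiv k \bmod 2}V^j\;.
\end{equation}

\subsection{Complex structures}

Let $X$ be a compact complex manifold. Its Betti numbers are finite, so Theorems \ref{thm:ineq-double} and \ref{thm:equality} apply to $(\wedge^{\bullet,\bullet}X,\del,\delbar)$. They give the result of \cite{at13} recalled in the Introduction.

\subsection{Symplectic structures}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, let $\Lambda$ be the contraction with $-\omega^{-1}$, and let $\de^\Lambda:=[\de,\Lambda]$. We use three known facts:
\begin{itemize}
\item $\de$ and $\de^\Lambda$ are anti-commuting differentials on $\wedge^\bullet X$, and $[\de^\Lambda,\Lambda]=0$, \cite{brylinski, tseng-yau};
\item $H^j_{\de^\Lambda}\simeq H^{2n-j}_{dR}(X;\R)$, \cite{brylinski};
\item the $\de\de^\Lambda$-Lemma is equivalent to the Hard Lefschetz Condition, see \cite[Proposition 1.4]{merkulov}, \cite[Theorem 5.4]{cavalcanti}, \cite[Proposition 3.13]{tseng-yau}.
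\end{itemize}
Theorem \ref{thm:ineq} and Poincar\'e duality give $h^j_{BC}+h^j_A\geq2\,b_j(X)$ for every $j$. Since $\de+\de^\Lambda=e^{-\Lambda}\,\de\,e^{\Lambda}$, the canonical double complex has $b_k=\sum_{j\equiv k\bmod 2}b_j(X)$. By \eqref{eq:canonical} and Theorem \ref{thm:equality}, one has $h^j_{BC}+h^j_A=2\,b_j(X)$ for every $j$ if and only if the Hard Lefschetz Condition holds. This is \cite[Theorem 3]{at15}.

\subsection{Generalized complex structures}

A twisted generalized complex structure on a compact manifold induces a finite grading $U^\bullet$ of the complex forms. The twisted differential splits into anti-commuting differentials $\del$ and $\delbar$ of degrees $1$ and $-1$, whose cohomologies are finite-dimensional, \cite[\S3]{gualtieri}. Theorem \ref{thm:ineq} gives $h^j_{BC}+h^j_A\geq h^j_{\del}+h^j_{\delbar}$ for every $j$. By Lemma \ref{lemma:finite} and its symmetric version, the canonical double complex satisfies
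$$ \sum_{j\equiv k\bmod 2}\left(h^j_{BC}+h^j_A\right)\;\geq\;\sum_{j\equiv k\bmod 2}\left(h^j_{\del}+h^j_{\delbar}\right)\;\geq\;2b_k\;. $$
The second inequality is an equality for every $k$ exactly when both spectral sequences of this double complex degenerate at the first page. By Theorem \ref{thm:equality}, the $\del\delbar$-Lemma is therefore equivalent to this degeneration together with $h^j_{BC}+h^j_A=h^j_{\del}+h^j_{\delbar}$ for every $j$. This is \cite[Theorem 4]{at15}.

\begin{thebibliography}{99}

\bibitem{aeppli}
A. Aeppli, On the cohomology structure of Stein manifolds, {\em Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, Berlin, 1965, 58--70.

\bibitem{angella}
D. Angella, On the Bott-Chern and Aeppli cohomology, \texttt{arXiv:1507.07112}.

\bibitem{at13}
D. Angella, A. Tomassini, On the $\del\delbar$-Lemma and Bott-Chern cohomology, {\em Invent. Math.} \textbf{192} (2013), no.~1, 71--81.

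\bibitem{at15}
D. Angella, A. Tomassini, Inequalities \`a la Fr\"olicher and cohomological decompositions, {\em J. Noncommut. Geom.} \textbf{9} (2015), no.~2, 505--542, \texttt{arXiv:1403.2298}.

\bibitem{bott-chern}
R. Bott, S.~S. Chern, Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections, {\em Acta Math.} \textbf{114} (1965), 71--112.

\bibitem{brylinski}
J.-L. Brylinski, A differential complex for Poisson manifolds, {\em J. Differential Geom.} \textbf{28} (1988), no.~1, 93--114.

\bibitem{cavalcanti}
G.~R. Cavalcanti, {\em New aspects of the $dd^c$-lemma}, D.Phil. thesis, University of Oxford, \texttt{arXiv:math/0501406}.

\bibitem{chen-ho-teh}
T.-W. Chen, C.-I. Ho, J.-H. Teh, Aeppli and Bott-Chern cohomology for bi-generalized Hermitian manifolds and $d'd''$-lemma, \texttt{arXiv:1311.4667}.

\bibitem{dgms}
P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, {\em Invent. Math.} \textbf{29} (1975), no.~3, 245--274.

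\bibitem{frolicher}
A. Fr\"olicher, Relations between the cohomology groups of Dolbeault and topological invariants, {\em Proc. Nat. Acad. Sci. U.S.A.} \textbf{41} (1955), 641--644.

\bibitem{gualtieri}
M. Gualtieri, Generalized complex geometry, {\em Ann. of Math. (2)} \textbf{174} (2011), no.~1, 75--123.

\bibitem{khovanov-qi}
M. Khovanov, Y. Qi, A faithful braid group action on the stable category of tricomplexes, {\em SIGMA} \textbf{16} (2020), Paper No.~019.

\bibitem{merkulov}
S.~A. Merkulov, Formality of canonical symplectic complexes and Frobenius manifolds, {\em Internat. Math. Res. Notices} (1998), no.~14, 727--733.

\bibitem{stelzig}
J. Stelzig, On the structure of double complexes, {\em J. Lond. Math. Soc. (2)} \textbf{104} (2021), no.~2, 956--988, \texttt{arXiv:1812.00865}.

\bibitem{stelzig-wilson}
J. Stelzig, S.~O. Wilson, A $dd^c$-type condition beyond the K\"ahler realm, \texttt{arXiv:2208.01074}.

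\bibitem{tseng-yau}
L.-S. Tseng, S.-T. Yau, Cohomology and Hodge theory on symplectic manifolds: I, {\em J. Differential Geom.} \textbf{91} (2012), no.~3, 383--416.

\bibitem{varouchas}
J. Varouchas, Propri\'et\'es cohomologiques d'une classe de vari\'et\'es analytiques complexes compactes, {\em S\'eminaire d'analyse P. Lelong--P. Dolbeault--H. Skoda, ann\'ees 1983/1984}, Lecture Notes in Math. \textbf{1198}, Springer, Berlin, 1986, 233--243.

\end{thebibliography}

\end{document}
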